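\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\let\pa=\partial
\let\e=\varepsilon
\let\na=\nabla
\def\R{\mathbb{R}}
\def\n{\mathbf{n}}
\def\G{\mathcal{G}}
\def\cO{\mathcal{O}}
\def\cB{\mathcal{B}}
\def\cR{\mathcal{R}}
\def\cP{\mathcal{P}}
\def\cN{\mathcal{N}}
\def\cT{\mathcal{T}}
\def\cZ{\mathcal{Z}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Fast-reaction limit of curved detonations]{On the fast-reaction limit of curved self-sustained detonations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the reactive Euler equations (the ZND model) in $\R^d$, $d\ge2$, as the reaction time $\e$ tends to zero. For every closed analytic hypersurface of positive mean curvature, we construct exact detonation waves issuing from it into gas at rest, on a time interval independent of $\e$. We prove that they converge to a sonic Chapman--Jouguet detonation, and that their fronts obey the speed--curvature law of detonation shock dynamics, with its logarithmic term and explicit coefficients. Neither symmetry nor stability of the reaction zone is assumed, so the heat release and the activation energy are arbitrary.
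\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the limit $\e\to0$ in the Zeldovich--von Neumann--D\"oring (ZND) model of detonation in $\R^d$, $d\ge 2$:
\begin{equation}\label{ZND}
\left\{
\begin{aligned}
&\pa_t\rho+\dv(\rho u)=0,\\
&\pa_t(\rho u)+\dv(\rho u\otimes u)+\na p=0,\\
&\pa_t(\rho E)+\dv(\rho Eu+pu)=0,\\
&\pa_t(\rho Y)+\dv(\rho Yu)=-\e^{-1}k(\rho,p)\rho Y,
\end{aligned}\right.
\qquad E=\frac{p}{(\gamma-1)\rho}+\frac{|u|^2}2+qY.
\end{equation}
The unknowns are the density, velocity and pressure $U=(\rho,u,p)$, and the mass fraction $Y$ of unburnt gas. The constants $\gamma>1$ and $q>0$ are the adiabatic exponent and the heat release, and $c=\sqrt{\gamma p/\rho}$ is the sound speed. The wave runs into the ambient state $U=(\rho_0,0,p_0)$, $Y=1$, whose sound speed is $c_0$.

For planar waves the theory is classical, see \cite{FD}. Define $\mu$, the Chapman--Jouguet speed $D_0>c_0$, and $c_*$ by
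\begin{equation}\label{CJspeed}
\mu=\frac{2(\gamma-1)q}{\gamma+1},\qquad \frac{D_0^2-c_0^2}{(\gamma+1)D_0}=\sqrt\mu,\qquad c_*=D_0-\sqrt\mu,
\end{equation}
and parametrize the Rayleigh line by
\begin{equation}\label{Rayleigh}
\bar\rho(w)=\frac{\rho_0D_0}{c_*+w},\qquad \bar u(w)=\sqrt\mu-w,\qquad \bar p(w)=\rho_0D_0\Big(\frac{c_*}\gamma-w\Big).
\end{equation}
The self-sustained wave travels with speed $D_0$. A shock takes the gas from the ambient state $w=\sqrt\mu$ to $w=-\sqrt\mu$. It is followed by a reaction zone of width $O(\e)$, in which $w=-\sqrt{\mu Y}$. The burnt state $w=0$ is exactly sonic relative to the wave.

For curved waves, the Chapman--Jouguet theory predicts the following limit. Let $\Omega$ be the initial burnt region, $\Sigma=\pa\Omega$, and let $\eta(x)$ be the signed distance to $\Sigma$, negative in $\Omega$. Put $\n=\na\eta$, $\Omega_t=\{\eta<D_0t\}$ and $\Sigma_t=\pa\Omega_t$. We call $(U^0,Y^0)$ a \emph{Chapman--Jouguet detonation issuing from $\Sigma$} if it equals the ambient state outside $\Omega_t$, while in $\Omega_t$ we have $Y^0=0$ and $U^0$ is a smooth solution of the Euler equations, continuous up to $\Sigma_t$, with
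\[
U^0=\big(\bar\rho(0),\bar u(0)\n,\bar p(0)\big)\quad\text{on }\Sigma_t.
\]
The spherical example is due to Zeldovich \cite{Ze} and Taylor \cite{Ta}. It has a square root singularity at the front.

Wood and Kirkwood \cite{WK} found that, for $\e>0$, curvature slows the front down. Stewart and Bdzil \cite{SB} and Klein and Stewart \cite{KS} derived, by matched asymptotic expansions, a relation between the normal speed $D$ and the sum $\kappa$ of the principal curvatures. For the rate law in \eqref{ZND} it reads
\begin{equation}\label{DSD}
D\approx D_0-\alpha\e\kappa\Big(\log\frac1{\e\kappa}+\beta\Big).
\end{equation}
Such relations are the basis of detonation shock dynamics, a standard method for computing fronts in explosives; see the survey \cite{BS}. The underlying quasi-steady ordinary differential equations were analyzed by Jones \cite{Jo}. Stewart and Kasimov \cite{SK} identified the sonic locus of an unsteady wave as a characteristic surface which shields the shock from the flow behind it.

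On the rigorous side, the fast-reaction limit has been proved for the scalar combustion model of Majda \cite{M1} in one space dimension, see \cite{YT,Le}. In several dimensions, Costanzino, Jenssen, Lyng and Williams \cite{CJLW} extended the theory of shock fronts \cite{M2} to construct curved strong (overdriven) detonations, both for \eqref{ZND} with a fixed rate and for the model with instantaneous reaction. To our knowledge, neither the convergence to a curved sonic detonation nor the law \eqref{DSD} has been proved for the time-dependent system \eqref{ZND}.

There are two obstacles. First, ZND waves are often spectrally unstable \cite{Er,LS,LWZ,Zu}, and perturbations then grow like $e^{Ct/\e}$. Second, the limit front is characteristic and the limit flow is singular there. A transonic layer with the time scale $\sqrt\e$ appears between the reaction zone and the burnt gas. Because of this layer, even for analytic fronts our approximate solution is only accurate to $e^{-\delta/\sqrt\e}$, which is far too weak to absorb the instability.

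Our purpose is to overcome both obstacles. We assume:
\begin{itemize}
\item[(H1)] $k\ge0$ is smooth and $k(\rho_0,p_0)=0$. Moreover, $k$ is positive and real analytic near the curve $\{(\bar\rho(w),\bar p(w)):-\sqrt\mu\le w\le0\}$.
\item[(H2)] $\Omega$ is a bounded domain with real analytic boundary $\Sigma$, and $\dv\n>0$ on $\Sigma$.
\end{itemize}
Assumption (H1) covers Arrhenius kinetics with the usual ignition cut-off. Set $\bar k(w)=k(\bar\rho(w),\bar p(w))$ and
\begin{gather}
B(w)=\frac{2c_*(c_*-\gamma w)(\sqrt\mu-w)}{(\gamma+1)\bar k(w)},\qquad \bar w(\sigma)=-\sqrt\mu\,e^{-\sigma/2},\label{defB}\\
\alpha=\frac{c_*^2D_0^2}{\bar k(0)(D_0^2+c_0^2)},\qquad
\beta=1+\log\frac\mu{B(0)}+\int_0^\infty\Big(\frac{B(\bar w(\sigma))}{B(0)}-1\Big)d\sigma.\label{alphabeta}
\end{gather}
We write $\ell=\log(1/\e)$ throughout.

\begin{Theorem}\label{thm:main}
Assume {\rm(H1)} and {\rm(H2)}. There are $T,C,\e_0>0$ and a Chapman--Jouguet detonation $(U^0,Y^0)$ issuing from $\Sigma$ such that, for $0<\e\le\e_0$, the system \eqref{ZND} has a weak solution $(U^\e,Y^\e)$ on $[0,T]\times\R^d$, bounded uniformly in $\e$, with the following properties.

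{\rm(a)} It equals the ambient state outside a domain $\Omega^\e_t$, with $\Omega_0^\e=\Omega$, and it is smooth up to the boundary inside. The front $\Sigma^\e_t=\pa\Omega_t^\e$ is an analytic Lax shock, within distance $C\e\ell$ of $\Sigma_t$.

{\rm(b)} For $x\in\Omega_t$ with $\dist(x,\Sigma_t)\ge C\e\ell$,
\begin{equation}\label{conv}
|U^\e-U^0|(t,x)+Y^\e(t,x)\le C\e\ell\,\dist(x,\Sigma_t)^{-1/2}.
\end{equation}
In particular, $\sup_{0\le t\le T}\|(U^\e-U^0,Y^\e-Y^0)(t)\|_{L^1(\R^d)}\le C\e\ell$.

{\rm(c)} At every point of $\Sigma_t^\e$, the normal speed $D$ and the sum $\kappa$ of the principal curvatures satisfy
\begin{equation}\label{law}
\Big|D-D_0+\alpha\e\kappa\Big(\log\frac1{\e\kappa}+\beta\Big)\Big|\le C\e^{3/2}\ell.
\end{equation}
\end{Theorem}

By \eqref{law}, the shock lags behind $\Sigma_t$ by a distance of order $t\e\ell$, so the $L^1$ rate is sharp for these solutions. The initial front and the state ahead of it are prescribed exactly, but the initial data behind the front are produced by the construction. Thus the theorem concerns well-prepared data. It makes no assertion about their perturbations, which may excite the instabilities mentioned above.

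The proof goes through the following steps.

\begin{itemize}
\item[1.] We use $s=-\e\log Y$ as the normal coordinate and the normal fluxes as unknowns. The system becomes an evolution equation in $s$ which does not contain $\e$, coupled with one algebraic relation $w^2=Z+\mu e^{-s/\e}$. Here $w$ measures the distance to the sonic state.

\item[2.] The flow passes smoothly through $w=0$ when $Z+\mu e^{-s/\e}$ has a double zero. This condition selects the shock speed. We impose it at each step of an iteration which loses one tangential derivative and gains a factor $\sqrt\e$. Stopping after $O(\e^{-1/2})$ steps, as in Neishtadt's averaging method \cite{Ne}, we get an approximate solution with error $e^{-\delta/\sqrt\e}$.

\item[3.] We freeze the front found in this way and solve \eqref{ZND} exactly, starting from the shock and moving inwards, by the Cauchy--Kowalevski method. This is the inverse method known for bow shocks \cite{GL}, and it is insensitive to instability in time. The loss of analyticity radius up to the distance $\e\xi$ from the sonic surface is only $O(\sqrt\e\log(1/\xi))$. Hence the exact solution reaches exponentially close to that surface.

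\item[4.] The remaining error is removed by a Sobolev energy estimate forward in time. Sound waves leave the sonic surface at the rate $e^{Ct/\sqrt\e}$, so during a fixed time the correction stays exponentially close to it or behind it. It never meets the shock, and it grows at most like $e^{Ct/\sqrt\e}$, which Step 2 can afford.
\end{itemize}

Analytic estimates near a boundary, with a radius decreasing in the normal direction, were combined with Sobolev estimates away from it in \cite{FTZ}, for the zero-viscosity limit. Here the two regions are separated by the sonic surface, and the main point is that the three exponential scales in Steps 2--4 match.

Section 2 contains the reformulation, and Section 3 the function spaces and two iteration lemmas. In Section 4 we state five propositions and deduce Theorem \ref{thm:main} from them. Sections 5 and 6 construct the approximate solution, and Sections 7 and 8 remove the error. The limit flow is constructed in the appendix.

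\section{The flux formulation of the system}

\subsection{The reaction clock}
Behind the shock we write $Y=Y(s)=e^{-s/\e}$, so that the shock is $\{s=0\}$. For smooth solutions, \eqref{ZND} is then equivalent to the following system for $V=(U,s)$:
\begin{equation}\label{prim}
\cP(V):=\begin{pmatrix}\pa_tU+\sum_iA_i(U)\pa_{x_i}U+Y'(s)Q(U)\\ \pa_ts+u\cdot\na s-k\end{pmatrix}=0.
\end{equation}
Here $Q=(0,0,(\gamma-1)q\rho k)$, and the $A_i$ are the matrices of the Euler equations in the variables $(\rho,u,p)$. In this section $Y(s)$ may be any given function. The choice $Y\equiv0$ describes the burnt gas, with $s$ as a passive unknown.

The system \eqref{prim} is symmetrizable. For a covector $\Theta=(\Theta_0,\Theta')$, the symbol $\cA(U,\Theta)=\Theta_0+\sum_i\Theta_iA_i(U)$ has the eigenvalues
\begin{equation}\label{eig}
\Lambda_0=\Theta_0+u\cdot\Theta'\quad(d\text{ times}),\qquad \Lambda_\pm=\Lambda_0\pm c|\Theta'|.
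\end{equation}

Near $\Sigma$ we write $x=y+\eta\n(y)$ with $y\in\Sigma$. We describe the level sets of $s$ by
\begin{equation}\label{graph}
\eta=D_0t+\varphi(s,\zeta),\qquad \zeta=(t,y),\qquad \pa_s\varphi<0,
\end{equation}
and take $(s,\zeta)$ as independent variables. The tangential derivatives are denoted by
\[
\pa=(\pa_0,\dots,\pa_d)=(\pa_t,\na_\Sigma),\qquad \na_\Sigma=(I-\n\otimes\n)\na_y .
\]
Put $\psi=(\psi_0,\psi')=\pa\varphi$ and
\[
J=(I+\eta\na\n(y))^{-1},\quad g=|\n-J\psi'|,\quad \nu=\frac{\n-J\psi'}g,\quad D=\frac{D_0+\psi_0}g,\quad a=D-u\cdot\nu.
\]
Thus $\nu$ and $D$ are the outer normal and the normal speed of a level set. Differentiating \eqref{graph}, we get $|\na s|=-g/\pa_s\varphi$ and
\[
\pa_t|_x=|\na s|D\pa_s+\pa_0,\qquad \na_x=-|\na s|\nu\pa_s+J\na_\Sigma .
\]
The equation for $s$ is $|\na s|a=k$, which gives
\begin{equation}\label{phieq}
\pa_s\varphi=-ga/k,\qquad \pa_s\psi=-\pa(ga/k).
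\end{equation}

\subsection{Flux variables}
Write the first three equations of \eqref{ZND} as $\pa_t\mathsf f_0+\dv\mathsf f=0$. The flux through a level set is
\[
F=D\mathsf f_0-\nu\cdot\mathsf f=m(1,M,H),\qquad m=\rho a,\quad M=u-\frac pm\nu,\quad H=E-\frac pm u\cdot\nu ,
\]
and the conservation laws become
\begin{equation}\label{Feq}
\pa_sF=\mathsf f_0\pa_sD-\pa_s\nu\cdot\mathsf f-\frac ak\big(\pa_0\mathsf f_0+(J\na_\Sigma)\cdot\mathsf f\big).
\end{equation}
Define
\[
\Pi=D-M\cdot\nu=a+\frac pm,\qquad w=a-\frac{\gamma\Pi}{\gamma+1}=\frac{a^2-c^2}{(\gamma+1)a}.
\]
The state of the gas is recovered from
\begin{equation}\label{state}
a=\frac{\gamma\Pi}{\gamma+1}+w,\qquad \rho=\frac ma,\qquad p=m\Big(\frac\Pi{\gamma+1}-w\Big),\qquad u=M+\frac pm\nu.
\end{equation}
Substituting \eqref{state} into $H=\frac{ap}{(\gamma-1)m}-\frac{p^2}{2m^2}+\frac{|M|^2}2+qY$, we find
\begin{equation}\label{defZ}
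Z:=w^2-\mu Y=\frac{\Pi^2}{(\gamma+1)^2}+\frac{\gamma-1}{\gamma+1}\big(|M|^2-2H\big).
\end{equation}

Let $X=(\varphi,\psi,m,M,Z)$. By \eqref{defZ}, $X$ and $(\varphi,\psi,F)$ are analytic functions of each other and of $\zeta$. Moreover, $U$ and $Y=(w^2-Z)/\mu$ are analytic functions of $(\zeta,X,w)$, while $D$ and $\nu$ depend only on $(\zeta,\varphi,\psi)$. Therefore \eqref{phieq} and \eqref{Feq} take the form
\begin{equation}\label{Xeq}
\pa_sX=\G[X,w]:=\mathsf b(\zeta,X,w)+\sum_{j=0}^d\mathsf A_j(\zeta,X,w)\,\pa_j(X,w),
\end{equation}
with the constraints
\begin{equation}\label{constr}
w^2=Z+\mu Y(s),\qquad \psi=\pa\varphi .
\end{equation}
The coefficients $\mathsf b,\mathsf A_j$ depend neither on $\e$ nor on the function $Y(s)$. We label components by subscripts. By construction $\G_\psi=\pa\G_\varphi$, so \eqref{Xeq} propagates the second constraint.

The Rankine--Hugoniot conditions with the ambient state say that $F$ is continuous across $\{s=0\}$. In the ambient gas we have $a=D$ and $Y=1$, so they read
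\begin{equation}\label{RH}
m=\rho_0D,\quad M=-\frac{p_0}{\rho_0D}\nu,\quad Z=\cZ(D):=\Big(\frac{D^2-c_0^2}{(\gamma+1)D}\Big)^2-\mu\qquad\text{at }s=0.
\end{equation}
Note that
\begin{equation}\label{Zprime}
\cZ(D_0)=0,\qquad \cZ'(D_0)=\frac{2\sqrt\mu}{\gamma+1}\Big(1+\frac{c_0^2}{D_0^2}\Big)=\frac{B(0)}\alpha .
\end{equation}
For the front $\Sigma_t$, the conditions \eqref{RH} give
\[
X=\bar X(y):=\Big(0,0,\rho_0D_0,-\frac{p_0}{\rho_0D_0}\n,0\Big).
\]
In this case $\Pi=(\gamma+1)c_*/\gamma$, and \eqref{state} reduces to \eqref{Rayleigh} with $u=\bar u\n$. By (H1), the coefficients of \eqref{Xeq} are analytic near the compact set
\[
\mathcal K=\{t=0,\ y\in\Sigma,\ X=\bar X(y),\ -\sqrt\mu\le w\le0\}.
\]

\begin{Lemma}\label{lem:back}
Let $(X,w)$ be real and smooth, satisfy \eqref{constr}, and have its graph near $\mathcal K$. Suppose that $R=\pa_sX-\G[X,w]$ is small. Then \eqref{graph} and \eqref{state} define a function $V(t,x)$. The residual $\cP(V)$ is a linear combination of the components of $R$, with coefficients which are analytic in $(\zeta,X,w,R)$ and polynomial in $(\pa X,\pa w,Y'(s))$.
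\end{Lemma}

\begin{proof}
We have $\pa_s\varphi=-ga/k+R_\varphi<0$, so \eqref{graph} defines $s(t,x)$, and
\[
\pa_ts+u\cdot\na s-k=|\na s|a-k=-kR_\varphi/\pa_s\varphi.
\]
The expression $\pa_sF-\mathsf f_0\pa_sD+\pa_s\nu\cdot\mathsf f$ is linear in $\pa_sX$, so \eqref{Feq} holds up to a term linear in $R$. Multiplying by $|\na s|$, we see that $\pa_t\mathsf f_0+\dv\mathsf f$ has the stated form. Finally, $\cP(V)$ is a linear combination of these residuals.
\end{proof}

\subsection{The curvature term}
Let $\kappa_0(\zeta)=\mathrm{tr}(J\na\n)|_{\eta=D_0t}$ be the sum of the principal curvatures of $\Sigma_t$.

\begin{Lemma}\label{lem:curv}
If $w$ does not depend on $\zeta$, then $\G_Z[\bar X,w]=\kappa_0B(w)$.
\end{Lemma}

\begin{proof}
Here $\psi=0$, and $g,a,k,\rho,p,E$ are independent of $\zeta$. So \eqref{phieq} gives $\pa_s\psi=0$, and hence $\pa_sD=0$ and $\pa_s\nu=0$. Since $u=\bar u\n$, the equation \eqref{Feq} becomes
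\[
\pa_sF=-\frac{\kappa_0\bar u}{k}(m,\ mu,\ mE+ap).
\]
With $\vartheta=\kappa_0\bar up/(km)$, this gives $\pa_sM=-\vartheta\n$ and $\pa_sH=-\vartheta D_0$. Consequently $\pa_s\Pi=\vartheta$ and $\pa_s(|M|^2-2H)=2\vartheta\Pi$. By \eqref{defZ},
\[
\pa_sZ=\frac{2\gamma^2\Pi\vartheta}{(\gamma+1)^2}=\frac{2\gamma c_*\vartheta}{\gamma+1}=\kappa_0B(w).\qedhere
\]
\end{proof}

\section{Functional framework and iteration lemmas}

From now on $\e$ is small, and $C$ denotes constants independent of $\e$. A quantity is called \emph{negligible} if it is $O(e^{-\delta/\sqrt\e})$ for some $\delta>0$ independent of $\e$. The positive numbers $r,s_0,T$ are independent of $\e$ and will be decreased finitely many times.

\subsection{Functional framework}
The formulas of Section 2 make sense for all $y$ near $\Sigma$, with $\Sigma$ replaced by the parallel hypersurface through $y$, and they extend holomorphically in $\zeta$. We therefore work on
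\[
\cO_r=\{(t,y)\in\mathbb C^{1+d}:\ |t|+\dist(y,\Sigma)<r\},
\]
and restrict to $0\le t\le T$, $y\in\Sigma$ at the end. Let $\cB_r$ be the space of bounded holomorphic functions on $\cO_r$, with the supremum norm $\|\cdot\|_r$. All the iterations below commute with complex conjugation, so the functions that they produce are real at real points.

Fix $\delta_0\in(0,1)$ such that the functions of $(\zeta,X,w)$ in Section 2 are holomorphic near the closure of the set
\[
\zeta\in\cO_{\delta_0},\qquad |X-\bar X|\le\delta_0,\qquad \dist(w,[-\sqrt\mu,0])\le\delta_0,
\]
and $\rho,p,a,c,k,g$ have positive real parts there. For functions with values in this set and $r'<r\le\delta_0$, Cauchy's inequality gives
\begin{equation}\label{Lip}
\|\G[X,w]-\G[\tilde X,\tilde w]\|_{r'}\le\frac C{r-r'}\|(X-\tilde X,w-\tilde w)\|_r .
\end{equation}

In the reaction zone we use the variable $\sigma=s/\e$. Fix $\theta\in(0,1)$ such that $\bar w(\sigma)$ is within $\delta_0/2$ of $[-\sqrt\mu,0]$ whenever $\re\sigma>-\theta$ and $|\im\sigma|<\theta$. Put
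\[
b(\zeta)=B(0)\kappa_0(\zeta),\qquad \sigma_0(\zeta)=\log\frac{\mu}{\e b(\zeta)}.
\]
By (H2), we can choose $r$ small and $L$ large such that, on $\cO_r$,
\begin{equation}\label{sigma0}
C^{-1}\le|b|\le C,\qquad |\arg b|=|\im\sigma_0|\le\theta/10,\qquad|\sigma_0-\ell|\le L-5 .
\end{equation}
Finally, set
\[
\cR=\{-\theta<\re\sigma<\ell+L,\ |\im\sigma|<\theta\},\qquad s_1=\e(\ell+L-1).
\]

The transonic profile will be $W(z)=\sqrt{e^{-z}-1+z}$. The only zero of $e^{-z}-1+z$ in $|\im z|<\pi$ is the double zero at the origin. On the real axis this follows from convexity. A zero $z_1+iz_2$ with $0<|z_2|<\pi$ would satisfy both $e^{-z_1}=z_2/\sin z_2>1$ and $1-z_1=z_2\cot z_2<1$, which is impossible. So $W$ is holomorphic in this strip, and we choose the branch with $W'(0)>0$. For $\re z\le2L$ and $|\im z|\le2$,
\begin{equation}\label{W}
C^{-1}\le\frac{|W(z)|}{\min(1,|z|)e^{-\re z/2}}\le C,\qquad |W(z)+e^{-z/2}|\le C.
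\end{equation}

\subsection{Iteration lemmas}
The first lemma is a form of the abstract Cauchy--Kowalevski theorem \cite{Nir,Nis}. We include the proof, since we need integrable Lipschitz constants and a ball of variable radius.

\begin{Lemma}\label{lem:CK}
Let $0<r_1<r_0$, let $\omega,\lambda,f\ge0$ be integrable on $I=[0,\bar s]$, and let $\varrho\ge0$ be continuous. Suppose that, for $r_1\le r'<r''\le r_0$, the map $\cN$ is continuous from $\{(s,e):s\in I,\ \|e\|_{r''}\le\varrho(s)\}$ to $\cB_{r'}$, and that on this set
\[
\|\cN(s,e)-\cN(s,\tilde e)\|_{r'}\le\Big(\frac{\omega(s)}{r''-r'}+\lambda(s)\Big)\|e-\tilde e\|_{r''},\qquad \|\cN(s,0)\|_{r_0}\le f(s).
\]
Given $e^0\in\cB_{r_0}$, put
\[
\Phi(s)=\exp\Big(16\int_0^s\lambda\Big)\Big(\|e^0\|_{r_0}+\int_0^sf\Big).
\]
If $\int_I\omega<(r_0-r_1)/64$ and $8\Phi\le\varrho$ on $I$, then the problem $\pa_se=\cN(s,e)$, $e(0)=e^0$ has a solution in $C^1(I;\cB_{r_1})$ with $\|e(s)\|_{r_1}\le8\Phi(s)$.
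\end{Lemma}

\begin{proof}
Let $h=r_0-r_1$, $e_0=0$, $e_{j+1}=e^0+\int_0^s\cN(\cdot,e_j)$, and
\[
d_j(s,r')=r_0-r'-32\int_0^s\omega-\frac h2(1-2^{-j}).
\]
We claim that, whenever $r'\ge r_1$ and $d_j(s,r')>0$,
\[
\|e_j(s)\|_{r'}\le8\Phi(s),\qquad \|(e_{j+1}-e_j)(s)\|_{r'}\le4^{-j}h\Phi(s)/d_j(s,r').
\]
For $j=0$ this follows from $d_0\le h$. Assume it up to $j$, and let $d_{j+1}(s,r')>0$. For $i\le j$ we have $d_i\ge d_i-d_{i+1}=2^{-i-2}h$, and summation gives $\|e_{j+1}\|_{r'}\le8\Phi$. Next, at each $s'\le s$, use the Lipschitz bound with $r''=r'+d_{j+1}(s',r')/2$. Since $d_j(s',r'')\ge d_{j+1}(s',r')/2$, we obtain
\[
\|(e_{j+2}-e_{j+1})(s)\|_{r'}\le4^{-j}h\int_0^s\Big(\frac{4\omega}{d_{j+1}^2}+\frac{2\lambda}{d_{j+1}}\Big)\Phi\,ds'\le4^{-j}h\Big(\frac18+\frac18\Big)\frac{\Phi(s)}{d_{j+1}(s,r')}.
\]
This proves the claim. The $d_j$ are bounded below by a positive constant on $I$ for some $r'>r_1$, so $e_j$ converges in $C(I;\cB_{r'})$ to a solution.
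\end{proof}

\begin{Lemma}\label{lem:finite}
Let $0<r_1<r_0$ and $0<h<r_0-r_1$. Suppose that, for $r_1+h\le r'\le r_0$, a map $\cT$ satisfies
\[
\|\cT P-\cT\tilde P\|_{r'-h}\le\tfrac12\|P-\tilde P\|_{r'}
\]
on the ball $\|P-P_0\|_{r'}\le\varrho$, and that $\|\cT P_0-P_0\|_{r_0}\le\varrho/2$. Then some iterate $P=\cT^nP_0$ satisfies
\[
\|P-P_0\|_{r_1+h}\le\varrho,\qquad\|\cT P-P\|_{r_1}\le\varrho\,2^{-(r_0-r_1)/h}.
\]
\end{Lemma}

\begin{proof}
By induction, $\|\cT^{j+1}P_0-\cT^jP_0\|_{r_0-jh}\le2^{-j-1}\varrho$ as long as $r_0-jh\ge r_1$, and the iterates stay in the balls. Take $n=\lfloor(r_0-r_1)/h\rfloor$.
\end{proof}

\section{Main propositions and proof of Theorem \ref{thm:main}}

\subsection{The main propositions}
Fix an integer $N>d/2+1$. We begin with the limit flow.

\begin{Proposition}\label{prop:CJ}
For $Y\equiv0$, the system \eqref{Xeq}--\eqref{constr} has a solution $X^0\in C^1([0,s_0];\cB_r)$, $w^0=\sqrt{Z^0}$, which is smooth for $s>0$ and satisfies
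\[
|X^0-\bar X|\le Cs,\qquad \re Z^0\ge s/C.
\]
The corresponding $V^0=(U^0,s^0)$ extends to a smooth solution of \eqref{prim} in $\{0\le t\le T,\ x\in\Omega_t\}$ with $s^0>0$, and defines a Chapman--Jouguet detonation issuing from $\Sigma$.
\end{Proposition}

In the rest of this section, $Y(s)=e^{-s/\e}$.

\begin{Proposition}\label{prop:zone}
There are $(X^a,w^a)$, holomorphic in $(\sigma,\zeta)\in\cR\times\cO_r$, which satisfy \eqref{constr}, the first two conditions of \eqref{RH}, and $\varphi^a|_{s=t=0}=0$. The residual $R^a=\pa_sX^a-\G[X^a,w^a]$ and the defect $(Z^a-\cZ(D))|_{s=0}$ are negligible. Moreover,
\begin{gather}
|X^a-\bar X|\le C\e\ell,\qquad |\pa_sX^a|\le C,\label{Xa}\\
w^a=\sqrt{\e b}\;W(\sigma-\sigma_*)\big(1+O(\sqrt\e)\big),\qquad \sigma_*(\zeta)=\sigma_0(\zeta)+O(\sqrt\e),\label{wa}\\
Z^a|_{s=0}=-\e b\Big(\log\frac1{\e\kappa_0}+\beta\Big)+O(\e^{3/2}\ell),\label{Za}
\end{gather}
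where $\sigma_*$ is holomorphic.
\end{Proposition}

We define the front once and for all by
\[
\Sigma^\e_t=\big\{y+\big(D_0t+\varphi^a(0,t,y)\big)\n(y):\ y\in\Sigma\big\}.
\]
Let $\Omega^\e_t$ be the domain that it bounds, and $\mathcal Q=\{0\le t\le T,\ x\in\overline{\Omega_t^\e}\}$. By Lemma \ref{lem:back}, the pair $(X^a,w^a)$ with $0\le s\le s_1$ defines a function $V^a=(U^a,s^a)$ in a thin layer behind the front.

\begin{Proposition}\label{prop:Taylor}
The function $V^a$ has a smooth extension to $\mathcal Q$, with $U^a$ in a fixed compact subset of $\{\rho,p>0\}$, such that $\|V^a\|_{C^{N+1}}\le\e^{-C}$ and $\|\cP(V^a)\|_{C^N}$ is negligible. The pair $(U^a,e^{-s^a/\e})$ satisfies \eqref{conv}, and
\begin{equation}\label{grad}
|\na_{t,x}U^a|\le C\e^{-1/2},\quad|\na_{t,x}s^a|\le C\qquad\text{where }s^a\ge\e(\ell-L).
\end{equation}
\end{Proposition}

The sonic surface will be $\{s^a=\e S(\zeta)\}$ for a suitable function $S$. We measure the distance to it by
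\begin{equation}\label{xi}
\xi=\ell\Big(1-\frac{s^a}{\e S}\Big).
\end{equation}
Thus $\xi=\ell$ on the shock and $\xi=0$ on the sonic surface. All points of $\mathcal Q$ behind the sonic surface are counted as having $\xi<0$. Put $\xi_1=\theta/8$.

\begin{Proposition}\label{prop:sub}
There are an analytic function $S=\sigma_0+O(\sqrt\e)$, a number $\xi_0=e^{-\delta_2/\sqrt\e}$ with $\delta_2>0$ fixed, and a smooth function $\tilde V$ on $\mathcal Q$ with the following properties. The norm $\|\tilde V-V^a\|_{C^{N+1}}$ is negligible, and $\cP(\tilde V)=0$ where $\xi\ge2\xi_0$. On $\Sigma_t^\e$ we have $\tilde s=0$, and the Rankine--Hugoniot conditions hold exactly. Finally,
\begin{equation}\label{escape}
\pa_t\xi+\tilde u\cdot\na\xi+\tilde c|\na\xi|\le C\e^{-1/2}\xi\qquad\text{where }\xi_0\le\xi\le\xi_1.
\end{equation}
\end{Proposition}

\begin{Proposition}\label{prop:super}
If $T$ is small enough, independently of $\e$, then \eqref{prim} has a smooth solution $V^\e$ on $\mathcal Q$ such that $V^\e=\tilde V$ where $\xi\ge\xi_1$, and $\sup|V^\e-\tilde V|$ is negligible.
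\end{Proposition}

\subsection{Proof of Theorem \ref{thm:main}}
Write $V^\e=(U^\e,s^\e)$, put $Y^\e=e^{-s^\e/\e}$ in $\mathcal Q$, and extend $(U^\e,Y^\e)$ by the ambient state. The latter solves \eqref{ZND} because $k(\rho_0,p_0)=0$. The Rankine--Hugoniot conditions hold on $\Sigma_t^\e$, with $Y^\e=1$ on both sides, so we have a weak solution. The flow is supersonic relative to the front ahead of it, since $D$ is close to $D_0$, and subsonic behind it, since $w$ is close to $-\sqrt\mu$. Together with \eqref{Xa}, this proves (a).

The difference $V^\e-V^a$ is negligible, so \eqref{conv} follows from Proposition \ref{prop:Taylor}. The $L^1$ bound follows by integration, because the layer $\dist(x,\Sigma_t)\le C\e\ell$ has volume $O(\e\ell)$.

By Proposition \ref{prop:zone}, the speed of the front satisfies
\[
\cZ(D)=-\e B(0)\kappa_0\Big(\log\frac1{\e\kappa_0}+\beta\Big)+O(\e^{3/2}\ell).
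\]
By \eqref{Xa} and Cauchy's inequality, $D-D_0$ and $\kappa-\kappa_0$ are $O(\e\ell)$. Now \eqref{Zprime} gives \eqref{law}. \qed

\section{Construction of the approximate solution: reaction zone}

\subsection{Passage through the sonic point}
We first solve the algebraic constraint when $\pa_sZ=\Gamma$ is given.

\begin{Lemma}\label{lem:sonic}
There is $\iota_0>0$, independent of $\e$, with the following property. Let $\zeta\in\cO_r$, and let $\Gamma$ be holomorphic on $\cR$ with $\iota:=\sup_\cR|\Gamma-\kappa_0B(\bar w)|<\iota_0$. Then there are a number $Z_0$ and a holomorphic function $w$ on $\cR$, depending holomorphically on $(\zeta,\Gamma)$, such that
\begin{equation}\label{s1}
w^2=Z_0+\e\int_0^\sigma\Gamma+\mu e^{-\sigma},\qquad |Z_0|\le C\e\ell,\qquad|w-\bar w|\le C\sqrt\e.
\end{equation}
For some $\sigma_*=\sigma_0+O(\iota+\sqrt\e)$, they satisfy
\begin{equation}\label{s2}
Z_0=-\mu e^{-\sigma_*}-\e\int_0^{\sigma_*}\Gamma,\qquad w=\sqrt{\e b}\,W(\sigma-\sigma_*)\big(1+O(\iota+\sqrt\e)\big).
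\end{equation}
If $\iota\le\iota_0/2$ for both $\Gamma$ and $\tilde\Gamma$, then
\begin{equation}\label{s3}
|Z_0-\tilde Z_0|\le C\e\ell\sup|\Gamma-\tilde\Gamma|,\qquad|w-\tilde w|\le C\sqrt\e\sup|\Gamma-\tilde\Gamma|.
\end{equation}
\end{Lemma}

\begin{proof}
On $\cR$ we have
\begin{equation}\label{Gb}
|\Gamma(\sigma)-b|\le\iota+Ce^{-\re\sigma/2}.
\end{equation}
The equation $\e\Gamma(\sigma)=\mu e^{-\sigma}$ can be written as $\sigma=\sigma_0-\log(\Gamma(\sigma)/b)$. If $\iota_0$ is small, Rouch\'e's theorem shows that it has exactly one root $\sigma_*$ in $|\sigma-\sigma_0|<\theta/10$. This root is simple, and $\sigma_*=\sigma_0+O(\iota+\sqrt\e)$. Define $Z_0$ by \eqref{s2}. With $z=\sigma-\sigma_*$,
\[
Z_0+\e\int_0^\sigma\Gamma+\mu e^{-\sigma}=\mu e^{-\sigma_*}W(z)^2+\e\int_{\sigma_*}^\sigma\big(\Gamma-\Gamma(\sigma_*)\big).
\]
Since $\re z\le2L$, the bound \eqref{Gb} gives $|\Gamma-\Gamma(\sigma_*)|\le C(\iota+\sqrt\e)e^{-\re z/2}$. The disc $|z|<\theta/2$ lies in $\cR$. Using the Schwarz lemma there, we get
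\[
\Big|\int_{\sigma_*}^\sigma\big(\Gamma-\Gamma(\sigma_*)\big)\Big|\le C(\iota+\sqrt\e)\min(1,|z|^2)e^{-\re z/2}.
\]
By \eqref{W}, the function whose square root we need is therefore $\mu e^{-\sigma_*}W(z)^2(1+\Delta)$, where $\Delta$ is holomorphic and
\[
|\Delta|\le C(\iota+\sqrt\e)e^{\re z/2}\le1/2
\]
for $\iota_0$ small. We set $w=\sqrt\mu\,e^{-\sigma_*/2}W(z)\sqrt{1+\Delta}$, which gives \eqref{s2}. By \eqref{W}, we have $W(z)\sqrt{1+\Delta}=-e^{-z/2}+O(1)$, which gives \eqref{s1}.

The construction is holomorphic in $(\zeta,\Gamma)$. So \eqref{s3} follows from the bounds in \eqref{s1} by Cauchy's inequality along complex lines in the space of functions $\Gamma$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:zone}}\

\noindent{\bf Step 1. The iteration.}
The unknown is a pair $P=(G,v)$, where $G(\sigma,\zeta)$ stands for $\pa_sX$ and $v(\zeta)$ for $\pa_t\varphi|_{s=0}$. We use the norms
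\[
\|P\|_{r'}=\sup_{\cR\times\cO_{r'}}|G|+\e^{-3/4}\|v\|_{r'},
\]
and start from $P_0=(\bar G,0)$, where $\bar G=\G[\bar X,\bar w(\sigma)]$. By Lemma \ref{lem:curv}, $\bar G_Z=\kappa_0B(\bar w)$.

Let $\|P-P_0\|_{r'}\le\iota_0/2$. Lemma \ref{lem:sonic} with $\Gamma=G_Z$ provides $Z_0(\zeta)$ and $w(\sigma,\zeta)$. Put $\phi=\int_0^tv\,dt'$, and let $g,\nu,D$ be computed from $(\varphi,\psi)=(\phi,\pa\phi)$. Define
\begin{gather*}
X=\Big(\phi,\pa\phi,\rho_0D,-\frac{p_0}{\rho_0D}\nu,Z_0\Big)+\e\int_0^\sigma G\,d\sigma',\\
\cT P=(G^+,v^+)=\big(\G[X,w],\ g\,\cZ^{-1}(Z_0)-D_0\big),
\end{gather*}
where $\cZ^{-1}$ is the local inverse with $\cZ^{-1}(0)=D_0$. Then $w^2=Z+\mu e^{-\sigma}$, and
\begin{equation}\label{defect}
\pa_sX-\G[X,w]=G-G^+,\qquad D-\cZ^{-1}(Z_0)=(v-v^+)/g .
\end{equation}
The relation $G_\psi=\pa G_\varphi$ holds for $P_0$ and for every image of $\cT$. Hence $\psi=\pa\varphi$ for all iterates.

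\smallskip
\noindent{\bf Step 2. Contraction with a loss of radius.}
Let $h=K\sqrt\e$ with $K\ge1$. The constants in this step do not depend on $K$. If $(t,y)\in\cO_{r'-h/2}$ and $t'$ lies on the segment from $0$ to $t$, then Cauchy's inequality gives $|\na_yv(t',y)|\le C\|v\|_{r'}/(h/2+|t-t'|)$. Integrating in $t'$, we get
\begin{equation}\label{logloss}
\|(\phi,\pa\phi)\|_{r'-h/2}\le C\ell\|v\|_{r'}\le\sqrt\e\,\e^{-3/4}\|v\|_{r'}.
\end{equation}
Let $P$ and $\tilde P$ belong to the above ball. By \eqref{s1}, \eqref{s3} and \eqref{logloss}, uniformly in $\sigma\in\cR$,
\begin{align}
\|(X-\bar X,w-\bar w)\|_{r'-h/2}&\le C\sqrt\e,\label{ball}\\
\|(X-\tilde X,w-\tilde w)\|_{r'-h/2}&\le C\sqrt\e\,\|P-\tilde P\|_{r'}.\notag
\end{align}
So \eqref{Lip} yields $\|G^+-\tilde G^+\|_{r'-h}\le CK^{-1}\|P-\tilde P\|_{r'}$. Since $g^2=1+J\na_\Sigma\phi\cdot J\na_\Sigma\phi$, the same estimates give
\begin{equation}\label{vplus}
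\|v^+\|_{r'-h}\le C\e\ell,\qquad \|v^+-\tilde v^+\|_{r'-h}\le C\e\ell\,\|P-\tilde P\|_{r'}.
\end{equation}
We fix $K$ large. Then $\|\cT P-\cT\tilde P\|_{r'-h}\le\frac12\|P-\tilde P\|_{r'}$ for small $\e$.

\smallskip
\noindent{\bf Step 3. Conclusion.}
By \eqref{ball}, \eqref{vplus}, and \eqref{Lip} with a fixed loss of radius, we have $\|\cT P_0-P_0\|_{r/2}\le C\e^{1/4}\ell\le\iota_0/4$. Lemma \ref{lem:finite} gives an iterate $P$ for which $\|\cT P-P\|_{r/4}$ is negligible. Let $(X^a,w^a)$ be the associated pair. By \eqref{defect}, its residual and its defect are negligible.

We now improve the bounds on $\cO_{r/8}$. By \eqref{vplus}, $\|v\|_{r/4}\le C\e\ell$, and \eqref{Xa} follows by Cauchy's inequality. By \eqref{ball} and \eqref{Lip}, $|G^+-\bar G|\le C\sqrt\e$. The same bound then holds for $G$, so $\iota\le C\sqrt\e$ in Lemma \ref{lem:sonic}. Thus \eqref{s2} gives \eqref{wa}, as well as
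\[
Z_0=-\e b-\e b\,\sigma_0-\e\kappa_0\int_0^\infty\big(B(\bar w)-B(0)\big)d\sigma+O(\e^{3/2}\ell).
\]
By \eqref{alphabeta}, this is \eqref{Za}. We rename $r/8$ as $r$. \qed

\section{Construction of the approximate solution: Taylor wave}

In this section we prove Proposition \ref{prop:Taylor}.

\smallskip
\noindent{\bf Step 1. Continuation to a collar of fixed width.}
For real $\sigma$ with $|\sigma-s_1/\e|\le1/2$, we have $\re(\sigma-\sigma_*)\ge3$. There \eqref{sigma0} and \eqref{wa} give
\[
Z^a=\e b(\sigma-\sigma_*-1)+O(\e^{3/2}),\qquad \e/C\le\re Z^a\le|Z^a|\le C\e,
\]
and $w^a$ is the principal square root of $Z^a+\mu Y$.

Write $s=s_1+\tau$. Let $\chi_0$ be smooth, with $\chi_0=1$ on $(-\infty,1/4]$ and $\chi_0=0$ on $[1/2,\infty)$. For $0\le\tau\le s_0$ we solve
\begin{equation}\label{outer}
\pa_sX=\G\big[X,\sqrt{Z+\mu Y(s)}\big]+\chi_0(\tau/\e)R^a,\qquad X(s_1)=X^a(s_1).
\end{equation}
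We look for $X=\hat X+e$, where $\hat X=X^0(\tau)+X^a(s_1)-\bar X$. The equation for $e$ is $\pa_\tau e=\cN(\tau,e)$, $e(0)=0$, with
\[
\cN=\G\Big[\hat X+e,\sqrt{\hat Z+e_Z+\mu Y}\Big]-\G[X^0,w^0](\tau)+\chi_0R^a .
\]
We have $\re\hat Z\ge(\e+\tau)/C$ and $0<Y\le\e$. Hence
\[
\Big|\sqrt{\hat Z+\mu Y}-w^0(\tau)\Big|\le C\e(\e+\tau)^{-1/2}.
\]
Let $\varrho(\tau)$ be a small fixed multiple of $\e+\tau$. On $|e|\le\varrho$, the square root has Lipschitz constant $C(\e+\tau)^{-1/2}$. By \eqref{Lip}, the bounds on $\cN$ in Lemma \ref{lem:CK} hold with $r_0=r/2$, $r_1=r/4$, and
\[
\omega=C(\e+\tau)^{-1/2},\qquad\lambda=0,\qquad f=C\e\ell+C\e(\e+\tau)^{-1/2}.
\]
Here $\int\omega\le C\sqrt{s_0}$ is small if $s_0$ is small, and $\Phi\le C\min(\sqrt\e\,\tau,\e\ell)\le\varrho/8$. So \eqref{outer} has a solution, which we still call $(X^a,w^a)$. It satisfies
\begin{equation}\label{compare}
|X^a(s)-X^0(\tau)|\le C\e\ell,\qquad|w^a(s)-w^0(\tau)|\le\frac{C\e\ell}{\sqrt{\e+\tau}},\qquad|w^a|\ge\frac{\sqrt{\e+\tau}}C .
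\end{equation}
The constraint $\psi=\pa\varphi$ persists, because $R^a_\psi=\pa R^a_\varphi$.

\smallskip
\noindent{\bf Step 2. Derivatives.}
The function $X^a$ solves \eqref{outer} on both sides of $s_1$. We differentiate this equation repeatedly and use Cauchy's inequality in $\zeta$. It follows that $(X^a,w^a)$ is smooth across $s_1$, and that each of its derivatives is bounded by a power of $1/\e$ for $s\ge s_1$. For $s\le s_1$ the same bounds follow from Cauchy's inequality in $(\sigma,\zeta)$, which also shows that each derivative of the residual is negligible. By Lemma \ref{lem:back}, the assertions on $\|V^a\|_{C^{N+1}}$ and $\|\cP(V^a)\|_{C^N}$ hold in the collar.

The derivatives $\pa_sX^a$, $\pa X^a$ and $\pa w^a$ are bounded. For $s\ge s_1$, the identity $2w^a\pa_sw^a=\pa_sZ^a-\mu Y/\e$ gives $|\pa_sw^a|\le C\e^{-1/2}$. For $\e(\ell-L)\le s\le s_1$, this bound follows from \eqref{wa}. This proves \eqref{grad} in the collar.

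Since $\pa_s\varphi^0\le-1/C$, \eqref{compare} shows that a point with $s^a=s_1+\tau$ and $C\e\ell\le\tau\le s_0/2$ has $s^0=\tau+O(\e\ell)$. Its distance to $\Sigma_t$ is comparable to $\tau$. As $|\pa_sw^0|\le Cs^{-1/2}$, the estimate \eqref{conv} for $V^a$ follows from \eqref{compare}. On compact intervals of $\tau>0$, both $X^a$ and $X^0$ solve $\pa_sX=\G[X,\sqrt Z]$ up to negligible terms. So there $V^a-V^0=O(\e\ell)$ together with all its derivatives.

\smallskip
\noindent{\bf Step 3. The interior.}
Fix $\eta_1>0$ such that the shell $\{-5\eta_1\le\eta\le-\eta_1\}$ lies in this collar for $0\le t\le T$, with $T$ small. Choose smooth data $V_{\rm in}$ on $\R^d$ which are constant near infinity, have $\rho,p,s>0$, and equal $V^0(0)$ where $\eta\le-\eta_1$. Let $\chi_1$ be a cut-off function supported in the shell and equal to $1$ near $\{-4\eta_1\le\eta\le-2\eta_1\}$. Solve \eqref{prim} with the data $V_{\rm in}+\chi_1(V^a-V^0)(0)$.

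As long as $s\ge1/C$, the source term and all its derivatives are negligible. By the standard theory of symmetrizable systems \cite{Ka,M3}, the solution exists on a time interval independent of $\e$, with uniform bounds on its derivatives. It differs by $O(\e\ell)$ from the solution with $Y\equiv0$ and data $V_{\rm in}$. By finite speed of propagation, for small $T$ the latter equals $V^0$ where $\eta\le-2\eta_1$, and the former equals $V^a$ near $\eta=-3\eta_1$. We use the former to continue $V^a$ to $\{\eta\le-3\eta_1\}$. All the assertions hold in this region as well. \qed

\section{Analytic estimate of the error: subsonic part}

In this section we prove Proposition \ref{prop:sub}.

\subsection{The sonic surface}
The surface $w^a=0$ is not a level set of $s^a$, and so it need not be characteristic. We first correct it.

For $\mathsf p=(\mathsf p_0,\mathsf p')$ in a fixed bounded subset of $\mathbb C^{1+d}$, consider the covector
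\[
\Theta(\sigma,\zeta,\mathsf p)=|\na s^a|(D,-\nu)-\e(\mathsf p_0,J\mathsf p'),
\]
where all quantities are evaluated on $(X^a,w^a)$. If $\mathsf p=\pa S$, then $\Theta$ is the differential of $s^a-\e S$ in $(t,x)$. For complex arguments, $|\na s^a|=-g/\pa_s\varphi^a$ and $|\Theta'|$ denote the holomorphic continuations. The eigenvalues $\Lambda_0$ and $\Lambda_+$ of $\cA(U^a,\Theta)$ are bounded away from zero, while
\[
\Lambda_-=n_1\big(w^a+\e\mathcal H(\sigma,\zeta,\mathsf p)\big),\qquad n_1=|\na s^a|\frac{(\gamma+1)a}{a+c}.
\]
The functions $n_1$, $1/n_1$ and $\mathcal H$ are holomorphic and bounded.

\begin{Lemma}\label{lem:horizon}
After decreasing $r$, there is a holomorphic function $S=\sigma_*+O(\sqrt\e)$ on $\cO_r$, with $\pa S$ bounded, such that the function
\[
\Lambda(\xi,\zeta)=\Lambda_-\big((1-\xi/\ell)S,\ \zeta,\ (1-\xi/\ell)\pa S\big)
\]
satisfies, for some $\delta_1>0$ and all $0\le\xi\le\ell$,
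\begin{equation}\label{Lambda}
C^{-1}\mathsf d(\xi)-e^{-\delta_1/\sqrt\e}\le|\Lambda|\le C\mathsf d(\xi)+e^{-\delta_1/\sqrt\e},\qquad \mathsf d(\xi):=\sqrt\e\min(\xi,1)e^{\xi/2}.
\end{equation}
\end{Lemma}

\begin{proof}
We decrease $r$ so that $\pa\sigma_*$ is bounded. By \eqref{wa}, for $|\sigma-\sigma_*|<\theta/2$ we can write $w^a=\sqrt\e(\sigma-\sigma_*)n_2$, with $n_2$ and $1/n_2$ bounded. So $\Lambda(0,\zeta)=0$ is the equation
\[
S=\cT S:=\sigma_*-\sqrt\e\,(\mathcal H/n_2)(S,\zeta,\pa S).
\]
Choose $C_1$ such that $\|\cT\sigma_*-\sigma_*\|_r\le C_1\sqrt\e/2$, and let $h=K\sqrt\e$. If $K$ is large, then on the ball $\|S-\sigma_*\|_{r'}\le C_1\sqrt\e$ we have $\|\pa S-\pa\sigma_*\|_{r'-h}\le1$ and
\[
\|\cT S-\cT\tilde S\|_{r'-h}\le C\sqrt\e\,h^{-1}\|S-\tilde S\|_{r'}\le\tfrac12\|S-\tilde S\|_{r'}.
\]
Lemma \ref{lem:finite} gives $S$ such that $\Lambda(0,\cdot)$ is negligible on $\cO_{r/2}$.

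Since $S/\ell=1+O(1/\ell)$, we have $(1-\xi/\ell)S-\sigma_*=-\xi+O(|\xi|/\ell+\sqrt\e)$. For complex $|\xi|<\theta/4$, it follows from \eqref{wa} that $\Lambda/n_1=\sqrt{\e b}\,\big(W(-\xi)+O(1/\ell)\big)$. Both $\Lambda/n_1$ and $W(-\xi)$ are negligible at $\xi=0$. By the Schwarz lemma, the error $O(1/\ell)$ is in fact $O(|\xi|/\ell)$ up to a negligible term. This proves \eqref{Lambda} for $\xi\le\xi_1$. For $\xi_1\le\xi\le\ell$, \eqref{W} and \eqref{wa} show that $|w^a|$ is comparable to $\sqrt\e\,e^{\xi/2}$, which dominates $\e\mathcal H$.
\end{proof}

\subsection{The error system}
We use $(\xi,\zeta)$, with $\xi$ given by \eqref{xi}, as fixed coordinates in space-time. The differential of $\xi$ is
\begin{equation}\label{dxi}
d\xi=-\frac\ell{\e S}\Theta,\qquad\Theta=\Theta\big((1-\xi/\ell)S,\zeta,(1-\xi/\ell)\pa S\big).
\end{equation}
We now regard $U$ and $\sigma=s/\e$ as unknown functions of $(\xi,\zeta)$, and take $\pa$ at fixed $\xi$. The system \eqref{prim} becomes
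\begin{equation}\label{side}
\begin{aligned}
\frac\ell S\,\cA(U,\Theta)\,\pa_\xi U&=\e\Big(\pa_0U+\sum_iA_i(U)(J\na_\Sigma)_iU\Big)-e^{-\sigma}Q(U),\\
\frac\ell S\,\Lambda_0(U,\Theta)\,\pa_\xi\sigma&=\e\big(\pa_0\sigma+u\cdot J\na_\Sigma\sigma\big)-k(U).
\end{aligned}
\end{equation}
The coefficients $\Theta,J,\ell/S$ are given bounded functions, holomorphic in $\zeta$. By Lemma \ref{lem:back}, $U^a$ and $\sigma^a=(1-\xi/\ell)S$ solve \eqref{side} up to a residual which is negligible in $\cB_r$, after decreasing $r$. The point $\sigma^a$ stays at distance at least $\theta/2$ from $\pa\cR$. So \eqref{Xa}, \eqref{wa} and Cauchy's inequality give
\begin{equation}\label{profile}
|\pa_\xi U^a|+|e^{-\sigma^a}|\le C\sqrt\e\,e^{\xi/2},\qquad|\pa U^a|+|\pa\sigma^a|+|\pa_\xi\sigma^a|\le C.
\end{equation}

At $\xi=\ell$ we prescribe $\sigma=0$ and the exact state behind the shock $\Sigma^\e_t$. This state is given by \eqref{state} and \eqref{RH}, with $w=-\sqrt{\cZ(D)+\mu}$. By Proposition \ref{prop:zone}, it differs from $U^a$ by a negligible amount. We decrease $\delta_1$ so that this difference and the residual are at most $e^{-\delta_1/\sqrt\e}$.

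\subsection{Estimate of the error}
Let $\xi_0=e^{-\delta_2/\sqrt\e}$ with $0<\delta_2<\delta_1/8$. The constants below do not depend on $\delta_2$. We solve for $e=(U-U^a,\sigma-\sigma^a)$ on $\xi_0\le\xi\le\ell$, in the ball $|e|\le\varrho$, where $\varrho$ is a small fixed multiple of $\sqrt\e\,\xi_0$. By \eqref{eig} and \eqref{Lambda}, on this ball
\[
|\det\cA(U^a+e_U,\Theta)|\ge\mathsf d/C,\qquad|\cA(U^a+e_U,\Theta)^{-1}|\le C/\mathsf d .
\]

Subtracting the equations, we find
\[
\pa_\xi e_U=\cA(U^a+e_U,\Theta)^{-1}\big(\mathcal M(e)+R'\big),\qquad|R'|\le Ce^{-\delta_1/\sqrt\e}\le\mathsf d^2.
\]
Here $\mathcal M(e)$ is the sum of $\big(\cA(U^a,\Theta)-\cA(U^a+e_U,\Theta)\big)\pa_\xi U^a$ and $S/\ell$ times the increment of the right side of the first equation in \eqref{side}. Thus $\mathcal M(0)=0$, and by \eqref{profile},
\[
\|\mathcal M(e)-\mathcal M(\tilde e)\|_{r'}\le C\Big(\frac\e{r''-r'}+\sqrt\e\,e^{\xi/2}\Big)\|e-\tilde e\|_{r''}.
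\]
The inverse matrix has Lipschitz constant $C/\mathsf d^2$. This is compensated by $\varrho\le\mathsf d$ and $|R'|\le\mathsf d^2$. The equation for $e_\sigma$ is nondegenerate, with Lipschitz constant $C+C\e/(r''-r')$. Since $\mathsf d\le1$, the bounds on $\cN$ in Lemma \ref{lem:CK} hold, in the variable $\ell-\xi$, with $r_0=r$, $r_1=r/2$ and
\[
\omega=\frac{C\e}{\mathsf d}=\frac{C\sqrt\e\,e^{-\xi/2}}{\min(\xi,1)},\qquad\lambda=\frac C{\min(\xi,1)},\qquad f=\frac{Ce^{-\delta_1/\sqrt\e}}{\mathsf d}.
\]
The essential point is that the first two singularities integrate only to logarithms:
\[
\int_{\xi_0}^\ell\omega\le C(\sqrt\e+\delta_2),\qquad\int_{\xi_0}^\ell\lambda\le C\Big(\ell+\frac{\delta_2}{\sqrt\e}\Big).
\]
If $\delta_2$ is small, then $\int\omega<r/128$ and $8\Phi\le e^{-\delta_1/(2\sqrt\e)}\le\varrho$. We obtain an exact solution $V^{\rm ex}$ of \eqref{prim} in $\{\xi_0\le\xi\le\ell\}$, with $\|e\|_{r/2}\le e^{-\delta_1/(2\sqrt\e)}$.

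Every term in the equation for $e$ contains a factor $e$, $\pa e$ or a residual, and the derivatives of the coefficients are bounded by powers of $1/(\e\xi_0)$. By induction and Cauchy's inequality, $e$ is smooth, and at real points
\[
|\na_{t,x}^je|\le(\e\xi_0)^{-C_j}e^{-\delta_1/(2\sqrt\e)},
\]
with $C_j$ independent of $\delta_2$.

Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,3/2]$ and $\chi=1$ on $[2,\infty)$. Set
\[
\tilde V=V^a+\chi(\xi/\xi_0)(V^{\rm ex}-V^a).
\]
We fix $\delta_2$ so small that $\|\tilde V-V^a\|_{C^{N+1}}\le e^{-\delta_1/(4\sqrt\e)}$. It remains to check \eqref{escape}. By \eqref{dxi}, its left side, computed for $V^a$, equals $-\ell\Lambda/(\e S)$. Replacing $V^a$ by $\tilde V$ changes it by at most $C\e^{-1}e^{-\delta_1/(4\sqrt\e)}\le\xi_0$. So \eqref{escape} follows from \eqref{Lambda}. \qed

\section{Sobolev estimate of the error: supersonic part}

In this section we prove Proposition \ref{prop:super}. The residual $\tilde R=\cP(\tilde V)$ is supported in $\{\xi\le2\xi_0\}$ and is negligible in $C^N$. We extend $\tilde R$ by zero to $[0,T]\times\R^d$. We also extend $\tilde V$ smoothly, with $\rho,p>0$ and constant near infinity. No uniform bound on this extension will be used. Consider the Cauchy problem
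\begin{equation}\label{err}
\cP(\tilde V+e)-\cP(\tilde V)=-\tilde R,\qquad e|_{t=0}=0 .
\end{equation}
It is symmetrizable hyperbolic. So it has a smooth local solution, which continues as long as its $H^N$ norm stays bounded and $\tilde U+e_U$ stays in a compact subset of $\{\rho,p>0\}$, see \cite{Ka,M3}.

\smallskip
\noindent{\bf Step 1. The support of the error.}
Let $K$ be the constant in \eqref{escape}, and take $T<\delta_2/(2K)$. Then
\[
\Xi(t):=2\xi_0e^{Kt/\sqrt\e}\le2e^{-\delta_2/(2\sqrt\e)}<\xi_1\qquad\text{for }0\le t\le T.
\]
Let $\mathcal U_t$ be the complement in $\R^d$ of $\{\xi\le\Xi(t)\}$. In $\mathcal U_t$ we have $\tilde R=0$, and $e$ solves a linear homogeneous system with bounded coefficients whose principal part is that of \eqref{prim} at $\tilde V$. By \eqref{eig} and \eqref{escape}, the largest eigenvalue of its symbol at the covector $d(\xi-\Xi)$ on $\pa\mathcal U_t$ is
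\[
\pa_t\xi+\tilde u\cdot\na\xi+\tilde c|\na\xi|-K\e^{-1/2}\xi\le0 .
\]
Thus no energy enters $\mathcal U_t$. The $L^2$ energy identity on $\mathcal U_t$ and Gronwall's lemma give $e=0$ there.

\smallskip
\noindent{\bf Step 2. The energy estimate.}
On $\{\xi\le\xi_1\}$ we have $s^a\ge\e(\ell-L)$, by \eqref{sigma0}. So on the support of $e$, Propositions \ref{prop:Taylor} and \ref{prop:sub} give
\begin{equation}\label{coef}
|\na_{t,x}\tilde U|\le C\e^{-1/2},\qquad|\na\tilde s|\le C,\qquad\e^{-1}e^{-\tilde s/\e}\le C.
\end{equation}
Write $e=(e_U,\sqrt\e\,\varsigma)$ and $\mathbf e=(e_U,\varsigma)$. With $U=\tilde U+e_U$, the system \eqref{err} reads
\begin{align*}
\pa_te_U+\sum_iA_i(U)\pa_{x_i}e_U&=-\sum_i\big(A_i(U)-A_i(\tilde U)\big)\pa_{x_i}\tilde U\\
&\quad+\e^{-1}e^{-\tilde s/\e}\big(e^{-\varsigma/\sqrt\e}Q(U)-Q(\tilde U)\big)-\tilde R_U,\\
\pa_t\varsigma+u\cdot\na\varsigma&=\e^{-1/2}\big(k(U)-k(\tilde U)-(u-\tilde u)\cdot\na\tilde s-\tilde R_s\big).
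\end{align*}
By \eqref{coef}, the part of the right side which is linear in $\mathbf e$ has coefficients $O(\e^{-1/2})$. On the support of $e$, and for $|\mathbf e|\le\sqrt\e$, all coefficients have their derivatives up to order $N$ bounded by $\e^{-C}$.

Let $\cE_j$, $0\le j\le N$, be the $H^j$ norm of $\mathbf e$ weighted by the symmetrizer at $U$, and let $\cE_{-1}=0$. We argue on a time interval on which $\cE_N\le\e^{C_2}$, with $C_2$ large. Then $|\na_{t,x}U|\le C\e^{-1/2}$ on the support of $e$. Apply $j$ space derivatives to the system. Apart from the transport term, we get three kinds of terms containing $\mathbf e$.

The linear terms with $j$ derivatives of $\mathbf e$ have coefficients $O(\e^{-1/2})$, as do the terms produced by the symmetrizer and by integration by parts. The other linear terms contain at most $j-1$ derivatives of $\mathbf e$. The nonlinear terms are $O(\e^{-C}\cE_N^2)$ in $L^2$, by the Gagliardo--Nirenberg inequalities and $N>d/2+1$. Hence
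\[
\cE_j'\le C\e^{-1/2}\cE_j+\e^{-C_3}\big(\cE_{j-1}+\cE_N^2+\|\tilde R\|_{H^N}\big),
\]
where $C$ and $C_3$ do not depend on $C_2$. For $\cE=\sum_{j=0}^N\e^{C_3j}\cE_j$ and $C_2\ge(N+1)C_3$, it follows that
\[
\cE'\le C\e^{-1/2}\cE+C\e^{-C_3}\|\tilde R\|_{H^N},\qquad\cE(0)=0.
\]
Therefore $\cE_N\le e^{(CT-\delta)/\sqrt\e}$ for some fixed $\delta>0$. If $T<\delta/(2C)$, this is negligible, and in particular much smaller than $\e^{C_2}$. By continuity, the solution exists and obeys this bound on $[0,T]$. The restriction of $\tilde V+e$ to $\mathcal Q$ is the required solution $V^\e$. \qed

\section{Appendix}

\subsection{Proof of Proposition \ref{prop:CJ}}
Let $G^0=\G[\bar X,0]$, so that $G^0_Z=b$ by Lemma \ref{lem:curv}. We look for $X^0=\bar X+sG^0+e$, with
\[
\pa_se=\G\big[\bar X+sG^0+e,\sqrt{sb+e_Z}\big]-G^0,\qquad e(0)=0.
\]
Take $\varrho(s)=\frac12s\inf\re b$. On $|e|\le\varrho$, the square root is $O(\sqrt s)$ and has Lipschitz constant $Cs^{-1/2}$. By \eqref{Lip}, Lemma \ref{lem:CK} applies on a short interval $[0,s_0]$, with $r_0=r/2$, $r_1=r/4$, $\omega=Cs^{-1/2}$, $\lambda=0$ and $f=C\sqrt s$. It gives a solution with $|e|\le Cs^{3/2}$, which implies the stated bounds. The equation shows that $X^0$ is smooth for $s>0$.

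By Lemma \ref{lem:back}, we obtain a solution $V^0$ of \eqref{prim} in a collar behind $\Sigma_t$. It is continuous up to $\Sigma_t$, where $X^0=\bar X$ and $w^0=0$, so it takes the Chapman--Jouguet value there. To continue it to the interior, choose any smooth data on $\R^d$ which are constant near infinity, have $\rho,p,s>0$, and equal $V^0(0)$ on a shell inside the collar. Solve \eqref{prim} with these data and $Y\equiv0$. For a short time the solution equals $V^0$ near the middle of the shell, and we glue the two solutions there. \qed

\subsection{Overdriven fronts}
For comparison, we note that Lemma \ref{lem:CK} alone gives the fast-reaction limit near a strong detonation front. Consider an analytic front issuing from $\Sigma$ with normal speed $D>D_0$, with no condition on its curvature. Suppose that $k$ is positive and analytic along the planar ZND profiles with these speeds. Then \eqref{RH} gives $Z>0$ at $s=0$, so $w=-\sqrt{Z+\mu Y}$ is an analytic function of $Z$, uniformly in $Y\in[0,1]$, and \eqref{Lip} holds near the corresponding states.

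Lemma \ref{lem:CK}, with constant $\omega,f,\varrho$ and $\lambda=0$, gives a solution $X^0$ for $Y\equiv0$. Applied to $X-X^0$ with $f=Ce^{-s/\e}$, it gives an exact solution for $Y=e^{-s/\e}$. This solution has the same front, exists in a collar of fixed width, and satisfies $|X-X^0|\le C\e$.

\end{document}
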